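\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\def\F{{\mathbb F}}
\def\O{{\mathcal O}}
\def\PP{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}
\def\fa{{\mathfrak a}}
\def\fg{{\mathfrak g}}
\def\fj{{\mathfrak j}}
\def\fD{{\mathfrak D}}

\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Rational Points over $p$-adic Lie Extensions]{Rational Points on Curves over $p$-adic Lie Extensions of Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Over a global function field of characteristic $p$, we prove that a general curve of large genus has only finitely many points in all $\Z_p^d$-extensions taken together. We prove the same over every essentially ramified $p$-adic Lie extension of dimension $d$.
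\end{abstract}

\maketitle

\section{Introduction}
Mazur \cite{maz} introduced control theorems in order to understand rational points in infinite towers of fields. For curves, the basic problem is the conjecture of Parshin and Zarhin (\cite{zp}, see also \cite{sv}): a curve of genus at least two should have finitely many points over the cyclotomic $\Z_p$-extension of a number field. In characteristic $p$, the analogue for the constant $\Z_p$-extension and non-isotrivial curves follows from Samuel's theorem \cite{sam}. All other $\Z_p$-extensions are wildly ramified. Here we prove finiteness over these towers, and over non-commutative ones, for general curves of large genus.

We begin with a control theorem for the different. Fix a prime $p$ and an integer $d\geq 1$, and write $k={\bar\F}_p$. For a finite separable extension $F/E$ of function fields in one variable over $k$, with different $\fD_{F/E}$, put
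$$\delta(F/E)=\frac{\deg \fD_{F/E}}{[F:E]}.$$

\begin{theorem}\label{t:diff} {\em (The Control of the Different)} There is a constant $N=N(p,d)$ with the following property. Let $E$ be a function field in one variable over $k$, and let $L/E$ be a Galois extension whose group is a $p$-adic Lie group of dimension at most $d$. Then there is a finite Galois subextension $E_1/E$, with $\Gal(L/E_1)$ pro-$p$, such that every finite Galois extension $F/E$ with $E_1\subset F\subset L$ has a subfield $F'\supset E_1$, Galois over $E$, satisfying
$$[F:F']\leq N,\qquad \delta(F'/E_1)\leq \tfrac14\,\delta(F/E_1).$$
If $\Gal(L/E)$ is an abelian pro-$p$ group with $d$ generators, one can take $E_1=E$ and $N=p^{4d}$, or $N=p^d$ when $p\geq 7$.
\end{theorem}

Thus most of the different is created in a top layer of bounded degree. Nothing like this holds in characteristic zero, where by Sen's theorem \cite{sen} the normalized different of the $n$th layer grows only linearly in $n$. The abelian case rests on a classical inequality of Schmid \cite{sch}. For towers of geometric origin, the growth of the different has been studied by Kramer-Miller \cite{km}. Theorem \ref{t:diff} puts no condition on the tower, and allows infinitely many ramified places.

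Now let $K$ be a global function field of characteristic $p$. We call a $p$-adic Lie extension $L/K$ {\em essentially ramified} if, for every finite extension $E'$ of $kK$ inside $kL$, the maximal unramified subextension of $kL/E'$ is finite. This holds if some inertia group is open. By class field theory it also holds if $L/K$ is abelian. Let $\cL$ be one of the following families of fields:
\begin{enumerate}
\item[(I)] the family of {\em all} $\Z_p^d$-extensions of $K$;
\item[(II)] a single essentially ramified $p$-adic Lie extension of $K$ of dimension at most $d$.
\end{enumerate}
For a variety $V/K$, put $V(\cL)=\bigcup_{L\in\cL}V(L)$. From here on $N$ is the constant of Theorem \ref{t:diff}; in case (I) its explicit value may be used.

Let $X/K$ be a curve of genus $g\geq 2$, and let $\rho$ be the rank of its Kodaira--Spencer map
$$\coh^0(X,\omega_X)\longrightarrow \coh^1(X,\O_X)\otimes_K\Omega_K.$$
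One has $\rho=g$ when $X$ moves in a general direction in moduli. Write $\Delta$ for the diagonal of $X\times X$. Our main result is as follows.

\begin{theorem}\label{t:main} {\em (The Finiteness Theorem)} Assume that $\rho\geq 32N(1+\sqrt g)$. Then $X(\cL)$ is finite, unless $X\times X$ contains, over the algebraic closure of $K$, an irreducible curve $Z\neq\Delta$ of bidegree $(n,n)$ with
\begin{equation}\label{e:exc}
1\leq n\leq 2^{11}(Ng/\rho)^2,\qquad Z\cdot\Delta\geq \frac{n\rho}{8N}.
\end{equation}
\end{theorem}

If $\rho=g$, the assumption holds as soon as $g\geq 2^{12}N^2$. An exception then requires a self-correspondence of degree bounded in terms of $p$ and $d$, with at least $g/8N$ fixed points counted with multiplicity. The general curve of large genus has none (see the end of Section \ref{subsec:main}). In the following cases there are no exceptions.

\begin{theorem}\label{t:cases} The set $X(\cL)$ is finite under each of these conditions.
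\begin{enumerate}
\item[(a)] $X$ has a projective embedding of degree $m$, and $\rho>16Nm$.
\item[(b)] There is a separable $K$-morphism $X\rightarrow\PP^1$ of degree $m$ whose Galois closure has degree prime to $p$, and $\rho>16Nm$.
\item[(c)] The Jacobian of $X$ has geometric endomorphism ring $\Z$, and the geometric gonality $\gamma$ of $X$ satisfies $\rho\sqrt{\gamma}\geq 2^7Ng$.
\end{enumerate}
\end{theorem}

Among curves with $\rho=g$, this covers every smooth plane curve of degree at least $32N+3$ and, for odd $p$, every hyperelliptic curve $y^2=f(x)$ of genus greater than $32N$. For example, let $p\geq 7$ and $g>32p^d$, and take distinct elements $a_1,\dots,a_{2g+1}\in K$ of which exactly $g$ are not $p$th powers. Then
\begin{equation}\label{e:hyp}
y^2=(x-a_1)\cdots(x-a_{2g+1})
\end{equation}
has finitely many solutions in all the $\Z_p^d$-extensions of $K$ together.

The usual approach to such statements goes through the Selmer group of the Jacobian, as in \cite{maz} and \cite{ray}. In characteristic $p$, Tan \cite{tan} proved the control theorem for finitely ramified $\Z_p^d$-extensions with good ordinary reduction at the ramified places. To bound the rank one must also know that the Selmer group is cotorsion, and this can fail, as Lai, Longhi, Tan and Trihan showed \cite{lltt}. Our theorems assume nothing about the Selmer group or the reduction of the Jacobian. The recent preprint \cite{unr} treats Mordell's conjecture over unramified abelian towers of function fields; in our argument it is the wild ramification that forces finiteness.

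We do not settle the problem for all non-isotrivial curves. Small genus is out of reach of the method. In case (I), moreover, hypotheses beyond large genus are necessary. Every cyclic extension of degree $p$ lies in a $\Z_p^d$-extension, so a curve $y^p-y=f(x)$ has infinitely many points in $\cL$. Whether such a curve can be non-isotrivial of genus at least two and have infinitely many points over a single $\Z_p$-extension is left open.

Constant curves have $\rho=0$, and their non-constant points come in infinite Frobenius orbits. For them a different argument gives a result with no exceptions. Recall that the $a$-number of a curve is the dimension of its space of exact regular differentials, and is zero for ordinary curves.

\begin{theorem}\label{t:const} Let $X$ be a curve over the constant field $\F_q$ of $K$, with genus $g$ and $a$-number $a$, such that $g-1>2N(a+1)$. Let $S$ be a finite set of places of $K$. Then the non-constant points of $X$ over all $\Z_p^d$-extensions of $K$ unramified outside $S$ lie in finitely many orbits of the $q$-Frobenius endomorphism.
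\end{theorem}

The idea behind Theorem \ref{t:main} is to compare two inequalities. The height of a point $P$ is at most about $4/\rho$ times the normalized different of its field of definition. On the other hand, Theorem \ref{t:diff} shows that a fixed proportion of this different is accounted for by the contact between a conjugate of $P$ and its image under one automorphism of order $p$. When $\rho$ is large, this pair of points is too close to $\Delta$ for its height. Inequalities of the first kind are due to Vojta \cite{voj} and Kim \cite{kim}, and the role of $\rho$ appears in the work of Kim, Thakur and Voloch \cite{ktv}. Bounding heights from below by discriminants goes back to Silverman \cite{sil84}, and was applied to infinite towers by Widmer \cite{wid}.

Section \ref{s:points} derives Theorems \ref{t:main}, \ref{t:cases} and \ref{t:const} from Theorem \ref{t:diff}, together with a Northcott property for arbitrary abelian varieties (Corollary \ref{c:north}). Theorem \ref{t:diff} itself is proved in Section \ref{s:wild}.

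We close with notation. Unless they are subvarieties of a surface, curves are smooth, projective and geometrically connected. For a function field $F$ over $k$, we write $C_F$ for its curve and $g_F$ for its genus, and we identify a place $w$ of $F$ with its normalized valuation. For $E\subset F'\subset F$, transitivity of the different reads
\begin{equation}\label{e:tower}
\delta(F/E)-\delta(F'/E)=\frac{\deg\fD_{F/F'}}{[F:E]}=\frac{\delta(F/F')}{[F':E]}.
\end{equation}
We use the standard properties of Weil heights \cite[Chapter 4]{lan}. In particular, the height attached to an ample class is bounded below, and the height attached to an effective divisor is bounded below off its support. On a curve, if $h$ is attached to a $\Q$-divisor of degree one, then $h_D=(\deg D)h+o(h)$ as $h\rightarrow\infty$.

\section{Points and their conjugates}\label{s:points}
Throughout this section we assume Theorem \ref{t:diff}. Put $E=kK$. In case (I) let $E_1=E$, and in case (II) let $E_1$ be the field attached to $kL/E$ by Theorem \ref{t:diff}. All heights are normalized relative to $E_1$.

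For a projective variety $V/K$ and $P\in V(\cL)$, let $F_P$ be the field generated over $E_1$ by the conjugates of $P$ over $E$, and put
$$\delta_P=\delta(F_P/E_1).$$
Then $F_P/E_1$ is a Galois $p$-extension, and Theorem \ref{t:diff} applies to $F_P$.

\subsection{Fields of definition}\label{subsec:fields}

\begin{lemma}\label{l:bounded}
For every $B$, the fields $F_P$ with $\delta_P\leq B$ lie in one finite separable extension of $E$.
\end{lemma}
\begin{proof}
In a Galois $p$-extension, a place with ramification index $e>1$ has different exponent at least $2(e-1)$. Hence every ramified place of $E_1$ contributes at least $1$ to $\delta_P$.

In case (I), it follows that $K(P)/K$ can ramify only at the finitely many places of $K$ of degree at most $B$. By the conductor-discriminant formula, $\delta_P$ is the average degree of the conductors of the characters of $\Gal(F_P/E)$. At a given place, the characters whose conductor exponent is not maximal lie in a proper subgroup. So the maximal exponent is at most $2B$. Constant extensions do not change conductors, and therefore the abelian extensions $K(P)/K$ have conductor dividing a fixed modulus. By class field theory, the maximal abelian extension with this property is finite over $kK$.

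In case (II), choose $l$ with $4^l>B$ and apply Theorem \ref{t:diff} $l$ times. We obtain $F''\subset F_P$, Galois over $E$, with $[F_P:F'']\leq N^l$ and $\delta(F''/E_1)<1$. Then $F''/E_1$ is unramified. As $L/K$ is essentially ramified, $[F'':E]$ is bounded, and so is $[F_P:E]$. The group $\Gal(kL/E)$ is topologically finitely generated, so it has only finitely many open subgroups of bounded index.
\end{proof}

Fix an embedding $V\subset\PP^r$ over $K$. For distinct points $P=(x_i)$ and $Q=(y_i)$ of $V(F)$, and a place $w$ of $F$, put
$$\lambda_w(P,Q)=\min_{i,j}w(x_iy_j-x_jy_i)-\min_iw(x_i)-\min_iw(y_i)\geq 0,$$
and let
$$\lambda(P,Q)=\frac{1}{[F:E_1]}\sum_w\lambda_w(P,Q).$$
The product formula, applied to one non-zero minor, gives
\begin{equation}\label{e:liou}
\lambda(P,Q)\leq h_{\PP^r}(P)+h_{\PP^r}(Q).
\end{equation}

\begin{lemma}\label{l:close}
Suppose $P\in V(\cL)$ and $\delta_P>0$. Then there are a conjugate $P_1$ of $P$ over $E$ and an element $\tau\in\Gal(F_P/E_1)$ of order $p$ such that $\tau P_1\neq P_1$ and
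$$\lambda(P_1,\tau P_1)\geq\frac{\delta_P}{2N}.$$
\end{lemma}
\begin{proof}
Write $F=F_P$, and take $F'$ from Theorem \ref{t:diff}. For $\tau\neq 1$ in $\Gal(F/F')$, put $i_w(\tau)=w(\tau\pi_w-\pi_w)$ if $\tau$ fixes $w$, where $\pi_w$ is a uniformizer, and put $i_w(\tau)=0$ otherwise. Hilbert's formula \cite[IV, Proposition 4]{ser} and (\ref{e:tower}) give
$$\sum_{\tau\neq 1}\sum_wi_w(\tau)=\deg\fD_{F/F'}\geq\tfrac34\,[F:E_1]\,\delta_P.$$
The outer sum has fewer than $N$ terms. Hence some $\tau$ satisfies
$$\sum_wi_w(\tau)\geq [F:E_1]\,\frac{\delta_P}{2N}.$$
Replacing $\tau$ by a non-trivial power does not decrease any $i_w(\tau)$, so we may suppose that $\tau$ has order $p$. Since the conjugates of $P$ generate $F$ over $E_1$, one of them, $P_1$, is moved by $\tau$.

Let $w$ be fixed by $\tau$, and scale the coordinates $x_i$ of $P_1$ so that $\min_i w(x_i)=0$. Then $\min_i w(\tau x_i)=0$ and $w(\tau x_i-x_i)\geq i_w(\tau)$. Thus $\lambda_w(P_1,\tau P_1)\geq i_w(\tau)$, and we sum over $w$.
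\end{proof}

\begin{corollary}\label{c:north}
We have $h_{\PP^r}(P)\geq\delta_P/4N$ for all $P\in V(\cL)$. If $A/K$ is any abelian variety, the points of $A(\cL)$ of bounded N\'eron--Tate height lie in finitely many classes modulo torsion.
\end{corollary}
\begin{proof}
Conjugate points have equal height, so the inequality follows from Lemma \ref{l:close} and (\ref{e:liou}). By Lemma \ref{l:bounded}, points of bounded height are then rational over one finite extension $M$ of $E$. All $k$-points of an abelian variety over $k$ are torsion. Hence the Lang--N\'eron theorem \cite[Chapter 6]{lan} shows that $A(M)/A(M)_{tor}$ is a lattice of finite rank on which the height is positive definite.
\end{proof}

\subsection{The Kodaira--Spencer map}\label{subsec:ks}
View $X$ over $E_1$; this separable base change does not alter $\rho$. The bundle $\cE=\Omega_{X/k}$ has rank two and degree $2g-2$. After choosing a basis of $\Omega_{E_1/k}$, it sits in an exact sequence
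$$0\longrightarrow\O_X\longrightarrow\cE\longrightarrow\omega_X\longrightarrow 0$$
whose connecting homomorphism is the Kodaira--Spencer map. Let $\bar X$ denote $X$ over the algebraic closure of $E_1$. The two lemmas of this subsection follow the method of \cite{voj,kim,ktv}. We give proofs in order to have the form we need, in every characteristic $p$.

\begin{lemma}\label{l:slope}
Let $\nu:Y\rightarrow\bar X$ be a finite morphism of curves, and let $M$ be a line bundle quotient of $\nu^*\cE$. Then $\deg M\geq(\rho/4)\deg\nu$.
\end{lemma}
\begin{proof}
We first make an observation. If a bundle is an extension of a line bundle $M_0$ by a line bundle $M_1$ of larger degree, then each of its line bundle quotients has degree at least $\deg M_0$. Indeed, the quotient receives a non-zero map from $M_1$ or from $M_0$. Let $\Phi$ be the absolute Frobenius. There are three cases.

Suppose $\cE$ is not semistable on $\bar X$, with destabilizing subbundle $M_1$ and quotient $M_0$. Since $\deg M_1>0$, the map $M_1\rightarrow\omega_X$ is non-zero. So $M_1\simeq\omega_X(-D)$ with $D$ effective of degree $\deg M_0$. The sections of $\omega_X(-D)$ lift to $\cE$, and therefore lie in the kernel of the Kodaira--Spencer map. Thus $\rho\leq\deg D$, and the observation gives $\deg M\geq\rho\deg\nu$.

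Suppose $\Phi^{n*}\cE$ is semistable for all $n\geq 0$. Separable pullback preserves semistability, so $\nu^*\cE$ is semistable and $\deg M\geq(g-1)\deg\nu$.

Otherwise there is a least $n\geq 1$ such that $\Phi^{n*}\cE$ has a destabilizing subbundle $M_1$, with quotient $M_0$. We use the standard estimate of \cite{sb}. By Cartier descent and the minimality of $n$, the canonical connection does not preserve $M_1$. It therefore induces a non-zero linear map $M_1\rightarrow M_0\otimes\omega_X$. So $\deg M_1-\deg M_0\leq 2g-2$, that is, $\deg M_0\geq(p^n-1)(g-1)$. As $M^{\otimes p^n}$ is a quotient of $\nu^*\Phi^{n*}\cE$, we get
$$\deg M\geq(1-p^{-n})(g-1)\deg\nu\geq\tfrac12(g-1)\deg\nu.$$

Since $(g-1)/2\geq g/4\geq\rho/4$, the lemma holds in all cases.
\end{proof}

Let $H=\omega_X/(2g-2)$, a $\Q$-divisor class of degree one, and let $h$ be a Galois invariant height on $X$ attached to $H$.

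\begin{lemma}\label{l:upper}
Let $\mu<\rho/4$ be rational. For all finite separable extensions $F/E_1$ and all $P\in X(F)$,
$$\mu\, h(P)\leq\delta(F/E_1)+O(1),$$
where the implied constant is independent of $F$ and $P$.
\end{lemma}
\begin{proof}
On the ruled surface $\PP(\cE)$ of line quotients of $\cE$, consider the class $\O(1)-\mu H$. It is positive on the fibers, and by Lemma \ref{l:slope} it is positive on all other curves. Its self-intersection is $2g-2-2\mu>0$. Hence it is ample, and its height is bounded below.

Let $\mathcal X\rightarrow C_{E_1}$ be a smooth projective surface over $k$ with generic fiber $X$. The point $P$ gives a morphism $C_F\rightarrow\mathcal X$. Since $F/E_1$ is separable, the map $P^*\Omega_{\mathcal X}\rightarrow\Omega_{C_F}$ is non-zero. Its image is a line bundle of degree at most $2g_F-2$, and defines a lift $P'$ of $P$ to $\PP(\Omega_{\mathcal X})$. Therefore
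$$\mu\,h(P)-O(1)\leq h_{\O(1)}(P')\leq\frac{2g_F-2}{[F:E_1]}=\delta(F/E_1)+2g_{E_1}-2.\qedhere$$
\end{proof}

Let us check that the curve (\ref{e:hyp}) has $\rho=g$ for odd $p$. Extend a non-zero derivation $\partial$ of $K$ by $\partial x=0$, so that
$$\partial y=-\frac y2\sum_i\frac{\partial a_i}{x-a_i}.$$
This lift of $\partial$ is regular on $X$, except for simple poles at the $g$ points $W_i=(a_i,0)$ with $\partial a_i\neq 0$. By Serre duality, the Kodaira--Spencer map is then a bilinear form $(\eta,\eta')\mapsto\sum_ic_i\,\eta(W_i)\eta'(W_i)$ with all $c_i\neq 0$. The values of the forms $x^jdx/y$, $0\leq j<g$, at these points form a Vandermonde matrix up to scaling. So the form is non-degenerate.

\subsection{The proofs of Theorem \ref{t:main} and Theorem \ref{t:cases}}\label{subsec:main}
The minors $x_iy_j-x_jy_i$ generate the ideal sheaf of $\Delta$ in $X\times X$. Hence the $\lambda_w$ are local heights for $\Delta$ (see \cite{sil87}), and
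$$\lambda(P,Q)=h_{\Delta}(P,Q)+O(1)\qquad(P\neq Q).$$

\begin{lemma}\label{l:pairs}
Suppose that $\rho>0$ and $X(\cL)$ is infinite. Then there are finite Galois extensions $F_i/E_1$, points $P_i\in X(F_i)$, and elements $\tau_i\in\Gal(F_i/E_1)$ of order $p$, such that $Q_i:=\tau_iP_i\neq P_i$, $h(P_i)=h(Q_i)\rightarrow\infty$, and
\begin{equation}\label{e:pairs}
\liminf_{i\rightarrow\infty}\frac{h_{\Delta}(P_i,Q_i)}{h(P_i)}\geq\frac{\rho}{8N}.
\end{equation}
\end{lemma}
\begin{proof}
As $\rho>0$, the curve $X$ is not isotrivial. By Samuel's theorem \cite{sam} it has finitely many points over each finite extension of $E$. By Lemma \ref{l:bounded}, there is thus a sequence in $X(\cL)$ along which $\delta_P\rightarrow\infty$. Let $F_i$ be the corresponding fields, put $\delta_i=\delta(F_i/E_1)$, and let $P_i$ and $\tau_i$ be given by Lemma \ref{l:close}. Corollary \ref{c:north} shows that $h(P_i)\rightarrow\infty$. For each rational $\mu<\rho/4$, Lemmas \ref{l:close} and \ref{l:upper} give
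$$h_{\Delta}(P_i,Q_i)\geq\frac{\delta_i}{2N}-O(1)\geq\frac{\mu}{2N}\,h(P_i)-O(1).\qedhere$$
\end{proof}

We now prove Theorem \ref{t:main}. Suppose $X(\cL)$ is infinite, and take the pairs of Lemma \ref{l:pairs}. Let $H_1,H_2$ be the two pullbacks of $H$ to $X\times X$. Then
$$H_j^2=0,\qquad H_1\cdot H_2=H_j\cdot\Delta=1,\qquad\Delta^2=2-2g.$$
Choose a rational number $t$ with $1+\sqrt g<t<\rho/16N$, and put $D=t(H_1+H_2)-\Delta$. We have
$$D^2=2\big((t-1)^2-g\big)>0,\qquad D\cdot(H_1+H_2)=2t-2>0.$$
By Riemann--Roch, some multiple of $D$ is the class of an effective divisor. Off its support,
$$h_{\Delta}(P,Q)\leq t\big(h(P)+h(Q)\big)+O(1).$$
Since $2t<\rho/8N$, the inequality (\ref{e:pairs}) forces almost all pairs $(P_i,Q_i)$ into this support. After passing to a subsequence, they all lie on one geometrically irreducible component $Z$, and $Z\neq\Delta$.

Both $h(P_i)$ and $h(Q_i)$ tend to infinity, so the two projections $Z\rightarrow X$ have positive degrees $n_1,n_2$. Let $z_i$ be the height of $(P_i,Q_i)$ for a divisor of degree one on the normalization of $Z$. Then
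$$h(P_i)\sim n_1z_i,\qquad h(Q_i)\sim n_2z_i,\qquad h_{\Delta}(P_i,Q_i)=(Z\cdot\Delta)z_i+o(z_i).$$
Hence $n_1=n_2=:n$, and (\ref{e:pairs}) gives $Z\cdot\Delta\geq n\rho/8N$.

It remains to bound $n$. The classes
$$Z^0=Z-n(H_1+H_2),\qquad \Delta^0=\Delta-H_1-H_2$$
are orthogonal to $H_1$ and $H_2$. They satisfy $(\Delta^0)^2=-2g$ and $Z^0\cdot\Delta^0=Z\cdot\Delta-2n$. The curve $Z$ dominates $X$, so its arithmetic genus is positive, and adjunction gives $Z^2\geq-4n(g-1)$. Thus
\begin{equation}\label{e:adj}
-(Z^0)^2=2n^2-Z^2\leq 2n^2+4ng.
\end{equation}
The Hodge index theorem now yields $(Z\cdot\Delta-2n)^2\leq 4gn^2+8ng^2$. Therefore
$$\frac{\rho}{8N}\leq\frac{Z\cdot\Delta}{n}\leq 2+2\sqrt g+g\sqrt{8/n}\leq\frac{\rho}{16N}+g\sqrt{8/n}.$$
This gives $n\leq 2^{11}(Ng/\rho)^2$, and Theorem \ref{t:main} is proved.

We turn to Theorem \ref{t:cases}. In each case $\rho>0$. Suppose $X(\cL)$ is infinite, and take again the pairs of Lemma \ref{l:pairs}.

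In case (a), the inequality (\ref{e:liou}) for the given embedding shows that $h_{\Delta}(P_i,Q_i)\leq(2m+o(1))h(P_i)$. This contradicts (\ref{e:pairs}).

In case (b), call the morphism $f$. We claim that $f(P_i)\neq f(Q_i)$ for large $i$. For large $i$ the point $f(P_i)$ is not a branch point. If it equals $f(Q_i)$, it is rational over the fixed field $M$ of $\tau_i$. The absolute Galois group of $M$ then acts on the fiber over $f(P_i)$ through a group of order prime to $p$. But the orbit of $P_i$ has $p$ elements, and the claim follows. Thus $(P_i,Q_i)$ lies off the support of the effective divisor $(f\times f)^*\Delta_{\PP^1}-\Delta$. We again get $h_{\Delta}(P_i,Q_i)\leq(2m+o(1))h(P_i)$, contradicting (\ref{e:pairs}).

In case (c), since $\gamma\leq g+1$, we have
$$\rho\geq 2^7Ng/\sqrt{g+1}\geq 32N(1+\sqrt g).$$
So Theorem \ref{t:main} provides a curve $Z$ satisfying (\ref{e:exc}). It acts on the Jacobian as multiplication by an integer $-u$. Then $Z^0$ is numerically equivalent to $-u\Delta^0$, and $Z\cdot\Delta=2n+2ug$. By (\ref{e:exc}) we have $Z\cdot\Delta>2n$, so $u\geq 1$. By (\ref{e:adj}) we have $u^2\leq n^2/g+2n$, so $u\leq 2n$. As $x$ varies in $X$, the effective divisors $Z(x)+u\cdot x$ move in a single linear system of degree $n+u$. Hence
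$$\gamma\leq 3n<2^{13}(Ng/\rho)^2,$$
contrary to the hypothesis. This proves Theorem \ref{t:cases}.

The last computation is purely geometric. It applies to the generic curve of genus $g$, whose Jacobian has endomorphism ring $\Z$ and whose gonality tends to infinity with $g$. For large $g$, that curve therefore has no $Z$ satisfying (\ref{e:exc}) with $\rho=g$. Since $n$ is bounded, the existence of such a $Z$ is a constructible condition. So the exceptions in Theorem \ref{t:main} with $\rho=g$ lie in a proper closed subset of the moduli space.

\subsection{The proof of Theorem \ref{t:const}}\label{subsec:const}
We are in case (I), so $E_1=E$. A non-constant point is a finite morphism $P:C_F\rightarrow X_k$, where $F=F_P$. It is the image, under a power of the $p$-Frobenius, of a separable point on one of the finitely many conjugates of $X$ over $\F_p$. That point is rational over the same extension of $K$, and the conjugates of $X$ have the same genus and $a$-number. So it suffices to show that $X$ has finitely many separable points over the extensions in question. By the theorem of de Franchis and Severi, a given curve has only finitely many separable morphisms to $X_k$. In view of Lemma \ref{l:bounded}, we need only bound $\delta=\delta_P$ for separable $P$.

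Let $m$ be the degree of $P$, and put $h=m/[F:E]$. The Hurwitz formula gives
\begin{equation}\label{e:hur}
(2g-2)h\leq\delta+2g_E-2.
\end{equation}
Take $F'$ from Theorem \ref{t:diff}, put $\delta'=\delta(F'/E)$, and let $\pi:C_F\rightarrow C_{F'}$ be the corresponding Galois covering. We shall construct a differential on $C_{F'}$ with few poles and many zeros.

Since $F=F'(P)$, the map $(P,\pi):C_F\rightarrow X_k\times C_{F'}$ is birational onto its image. Hence $\pi$ is injective on $P^{-1}(x)$ for almost all $x\in X(k)$. Choosing points one at a time, we find a reduced divisor $D$ of degree $a+1$ on $X_k$ such that $P^{-1}(D)$ contains no point above $S$, the map $P$ is \'etale along $P^{-1}(D)$, and $\pi$ is injective on $P^{-1}(D)$.

The Cartier operator maps $\coh^0(\omega_X(2D))$ to $\coh^0(\omega_X(D))$, and the dimensions of these spaces differ by $a+1$. Its kernel consists of exact forms, and the regular ones form a subspace of dimension $a$. So there is an exact form $\eta=df$ in $\coh^0(\omega_X(2D))$ having a pole. At a point where $\eta$ is regular, the polar part of $f$ is a $p$th power. After subtracting a $p$th power from $f$, we may therefore suppose that $P^*f$ is regular at every point above $S$. Put
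$$\psi=\Tr_{F/F'}(P^*\eta)=d\big(\Tr_{F/F'}P^*f\big).$$
The covering $\pi$ is \'etale and injective along $P^{-1}(D)$, so the poles of $P^*\eta$ do not cancel in the trace. Thus $\psi\neq 0$, and $\psi$ has at most $2(a+1)m$ poles counted with multiplicity, none of them above $S$.

Let $w'$ be a place of $F'$ above $S$, and let $e_{w'}$ and $d_{w'}$ be the ramification index and different exponent of $F/F'$ above it. The trace of an integral element has valuation at least $\lfloor d_{w'}/e_{w'}\rfloor$ at $w'$ \cite[III, Proposition 7]{ser}. So $\psi$ has order at least $d_{w'}/e_{w'}-2$ there. By (\ref{e:tower}),
$$\sum_{w'}d_{w'}/e_{w'}=[F':E](\delta-\delta').$$
There are at most $s[F':E]$ places $w'$, where $s$ is the number of places of $E$ above $S$. The divisor of $\psi$ has degree $[F':E](\delta'+2g_E-2)$. Dividing by $[F':E]$ and using $[F:F']\leq N$, we obtain
$$\delta'+2g_E-2\geq\delta-\delta'-2s-2(a+1)Nh.$$
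Since $\delta'\leq\delta/4$, this and (\ref{e:hur}) give
$$\frac{\delta}{2}\leq\frac{(a+1)N}{g-1}\,\delta+O(1).$$
The coefficient on the right is less than $1/2$ by hypothesis. Hence $\delta$ is bounded, as required.

\section{Wildly ramified extensions}\label{s:wild}
In this section, $E$ is an arbitrary function field in one variable over $k$.

\subsection{Abelian extensions}\label{subsec:ab}

\begin{lemma}\label{l:ab}
Let $F/E$ be a finite abelian $p$-extension with group $A$, and let $F^{(j)}$ be the fixed field of the $p^j$-torsion subgroup $A[p^j]$. Then
$$\delta(F^{(j)}/E)\leq\Big(\frac{2}{p+1}\Big)^j\,\delta(F/E).$$
\end{lemma}
\begin{proof}
By induction it suffices to treat $j=1$. The characters of $A/A[p]$ are exactly the $p$th powers of the characters of $A$, and the fibers of $\chi\mapsto\chi^p$ all have the same size. So, by the conductor-discriminant formula, $\delta(F/E)$ and $\delta(F^{(1)}/E)$ are the averages over $\chi$ of the degrees of the conductors of $\chi$ and of $\chi^p$, respectively. We compare these conductors place by place.

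The covering, its automorphisms and its branch points are defined over a finite field, so we may use local class field theory. Let $U^u$ denote the higher unit groups at a given place. If $\chi^p$ is ramified there, it is wildly ramified, with conductor exponent $u+1$ for some $u\geq 1$. Thus $\chi^p$ is non-trivial on $U^u$. In characteristic $p$ we have $(U^u)^p\subset U^{pu}$. Hence $\chi$ is non-trivial on $U^{pu}$, and its conductor exponent is at least $pu+1$; this is Schmid's inequality. Finally, $(u+1)/(pu+1)\leq 2/(p+1)$ for $u\geq 1$.
\end{proof}

\subsection{Uniform groups}\label{subsec:unif}
Let $G$ be a compact $p$-adic Lie group of dimension at most $d$. We want to approximate an arbitrary small open normal subgroup, up to bounded index, by the first term of a chain to which Lemma \ref{l:ab} applies at every step.

Choose an open normal uniform subgroup $G_0$, with Lie lattice $\fg$. We use the following standard facts \cite[Chapters 3, 4, 6 and 9]{ddms}. The map $\exp:\fg\rightarrow G_0$ is a $G$-equivariant bijection, with inverse $\log$. The group law is given by the Campbell--Hausdorff series, whose part of degree $n$ is a combination of $n$-fold brackets with coefficients in $p^{-2(n-1)}\Z_p$. The logarithm of a uniform subgroup of $G_0$ is a sublattice of $\fg$. Every open subgroup of $G_0$ has rank at most $d$, and so has an open normal uniform subgroup of index bounded in terms of $p$ and $d$.

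Consequently we can fix an integer $c=c(p,d)\geq 0$ with two properties:
\begin{enumerate}
\item[(i)] every open subgroup $J$ of $G_0$ has an open uniform subgroup containing the $p^c$th powers of all elements of $J$;
\item[(ii)] for $r\leq d$, every element $\sigma$ of a pro-$p$ subgroup of $\GL_r(\Z_p)$ satisfies $\sigma^{p^c}\equiv 1\pmod{p^2}$.
\end{enumerate}
Put $\fg_1=p^{c+8}\fg$ and $G_1=\exp\fg_1$. This is an open normal pro-$p$ subgroup of $G$.

\begin{lemma}\label{l:chain}
Let $J\subset G_1$ be an open normal subgroup of $G$. There are open normal subgroups
$$J\subset J_0\subset J_1\subset J_2\subset\cdots\subset G_1$$
of $G$ such that:
\begin{enumerate}
\item[(a)] $J_i=G_1$ for large $i$;
\item[(b)] for every $i\geq 0$, the group $J_{i+8}/J_i$ is abelian, and its $p^4$-torsion subgroup is $J_{i+4}/J_i$;
\item[(c)] $[J_4:J]\leq p^{(c+4)d}$.
\end{enumerate}
\end{lemma}
\begin{proof}
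Let $\fj\subset\fg_1$ be the $\Z_p$-span of $\log J$. It is a lattice of full rank, stable under $G$. By (i), the set $p^c\log J$ lies in a lattice contained in $\log J$. Hence
\begin{equation}\label{e:sand}
p^c\fj\subset\log J\subset\fj.
\end{equation}
For $x\in\fg$, apply (ii) to the action of $\Ad(\exp x)=\exp(\ad x)$ on $\fj$. We find that $\exp(p^c\ad x)$ lies in $1+p^2\End(\fj)$. Taking logarithms gives
$$[p^c\fg,\fj]\subset p^2\fj.$$
Define $\fa_i=\fg_1\cap p^{-i}\fj$. The last inclusion shows that $[\fg_1,\fa_{i+8}]\subset p^{2-i}\fj$. Also $[\fg_1,\fg_1]\subset p^2\fg_1$. Together these give
\begin{equation}\label{e:br}
[\fg_1,\fa_{i+8}]\subset p^2\fa_i.
\end{equation}
By (\ref{e:br}) and induction, an $n$-fold bracket of elements of $\fa_{i+8}$ lies in $p^{2(n-1)}\fa_i$ for $n\geq 2$. Therefore
\begin{equation}\label{e:ch}
\log(\exp x\cdot\exp y)\equiv x+y\pmod{\fa_i}\qquad(x,y\in\fa_{i+8}).
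\end{equation}

It follows that $J_i:=\exp\fa_i$ is an open subgroup. It is normal in $G$ because $\fa_i$ is stable under $G$. We have $J\subset J_0$ by (\ref{e:sand}), and (a) is clear. By (\ref{e:ch}), the logarithm induces an isomorphism $J_{i+8}/J_i\simeq\fa_{i+8}/\fa_i$. The $p^4$-torsion subgroup of the latter is $\fa_{i+4}/\fa_i$, which proves (b).

By (\ref{e:br}), the group $J_4$ is uniform with Lie lattice $\fa_4$. So $\exp(p^{c+4}\fa_4)$ has index at most $p^{(c+4)d}$ in it. This subgroup lies in $J$, since $p^{c+4}\fa_4\subset p^c\fj\subset\log J$. This proves (c).
\end{proof}

\subsection{The proof of Theorem \ref{t:diff}}\label{subsec:diff}
Suppose first that $\Gal(L/E)$ is an abelian pro-$p$ group with $d$ generators. Then $[F:F^{(j)}]\leq p^{jd}$. By Lemma \ref{l:ab} we can take $F'=F^{(4)}$, because $(2/3)^4<1/4$. If $p\geq 7$, we can take $F'=F^{(1)}$.

In general, put $G=\Gal(L/E)$, let $E_1$ be the fixed field of $G_1$, and set $N=p^{(c+4)d}$. Given $F$, apply Lemma \ref{l:chain} to $J=\Gal(L/F)$. Let $F_i$ be the fixed field of $J_i$, and put $\delta_i=\delta(F_i/E_1)$. Then $\delta_0\leq\delta(F/E_1)$, and $\delta_i=0$ for large $i$.

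Apply Lemma \ref{l:ab} with $j=4$ to the abelian extension $F_i/F_{i+8}$. By (\ref{e:tower}) and the inequality $(2/3)^4<1/5$, we obtain
$$\delta_{i+4}-\delta_{i+8}\leq\tfrac15(\delta_i-\delta_{i+8}),$$
or equivalently
$$\delta_{i+4}-\delta_{i+8}\leq\tfrac14(\delta_i-\delta_{i+4}).$$
Summing over $i=0,4,8,\dots$ gives $\delta_4\leq\delta_0/4$. The field $F'=F_4$ is Galois over $E$, and $[F:F']\leq N$ by Lemma \ref{l:chain}(c). This finishes the proof. \qed

\end{document}
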